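# Capes trap shelf waves: an exact criterion, a Weyl law and the stratified ocean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Levitin and Parnovski proved that a gently curved coast can trap a continental shelf wave in a truncated homogeneous ocean. They left open whether the wave is an artifact of that model. We prove that it survives in the untruncated ocean and in three dimensions under weak stratification, without their concavity hypothesis. For concave beaches with a planar foreshore we settle the trapping problem for every smooth coast with straight ends. Waves are trapped above the cutoff frequency if and only if the sea is not convex. There are then infinitely many, and their frequencies are $\frac13+\frac{\Theta}{9\pi j}+o(1/j)$, where $\Theta$ is the total turning angle of the headlands.

## 1. Introduction

### The problem

Let $\Omega\subset\mathbb R^2$ be the sea, $H>0$ its depth, and $h=1/H$. Frequencies are measured in units of the Coriolis parameter. In a homogeneous ocean with a rigid lid, a wave with streamfunction $\operatorname{Re}(\Phi e^{-i\omega t})$ satisfies

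$$\omega\operatorname{div}(h\nabla\Phi)+i(h_y\Phi_x-h_x\Phi_y)=0,\qquad \Phi|_{\partial\Omega}=0. \tag{1.1}$$

Put
$$L[\Phi]=\int_\Omega h|\nabla\Phi|^2,\qquad M[\Phi]=2\operatorname{Im}\int_\Omega h\,\overline{\Phi_y}\,\Phi_x ,$$
and let $\mathcal H$ be the completion of $C_c^\infty(\Omega)$ in the energy $L$. Since $|M|\le L$, the form $M$ defines a bounded self-adjoint operator $T$ on $\mathcal H$, and (1.1) reads $T\Phi=\omega\Phi$. The spectrum is symmetric about $0$, by complex conjugation. An eigenfunction with $\omega\neq0$ is a *trapped wave*.

Let $\eta$ be the distance to the land. Let $\gamma$ be the curvature of the coast, positive where the land is convex. A *profile* is a nonconstant, nondecreasing Lipschitz function $H(\eta)$, constant for $\eta\ge\delta$, of one of two types:

- a *wall*, with $H(0)>0$;
- a *beach*, with $H(\eta)/\eta\to\alpha>0$ as $\eta\to0$.

Write $V=H'/H$. For a straight coast the top of the spectrum is the *cutoff*

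$$\omega_*=\sup_{k>0}\ \sup_{\phi(0)=0}\ \frac{k\int_0^\infty hV|\phi|^2}{\int_0^\infty h(|\phi'|^2+k^2|\phi|^2)}. \tag{1.2}$$

For a beach, $\phi=\eta^2e^{-k\eta}$ with $k\to\infty$ gives $\omega_*\ge\frac13$, the classical plane-beach frequency [Re]. The question is which coasts trap waves above the cutoff.

### Previous results

Johnson, Levitin and Parnovski [JLP] replaced the open ocean by a Neumann condition at $\eta=\delta$. For wall profiles with $V>0$ and $V'<0$, they proved that a trapped wave exists if $\int\gamma>C_H\int\gamma^2$. They concluded that further work was needed to show that this wave "is not an artifact of the modelling assumptions", and named stratification and more realistic boundary conditions.

Later work used formal asymptotics and computation. It treats slowly varying coasts [PC, RJ2], the open ocean [KJ1], stratification [RJ1] and a free surface [KJ2]. To my knowledge, [JLP] remains the best rigorous result on trapping by coastal curvature.

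### New results

The first theorem has no smallness assumption, and the depth contours need not be parallel.

**Theorem 1 (Weyl law).** *Let $\Omega$ be the interior of a smooth Jordan curve, or one side of a smooth properly embedded line. Let $H$ be locally Lipschitz and positive in $\Omega$, and smooth near and up to $\partial\Omega$, with $H=0$ and $\nabla H\ne0$ on $\partial\Omega$. Suppose that $\Delta H\le C\mathbf 1_{\mathcal B}$ as distributions in $\Omega$, for some disc $\mathcal B$.*

*Then the spectrum of $T$ above $\frac13$ is discrete, and it is empty if $\Delta H\le0$. The number $n(\varepsilon)$ of eigenvalues above $\frac13+\varepsilon$ satisfies*
$$\lim_{\varepsilon\downarrow0}\varepsilon\,n(\varepsilon)=\frac1{9\pi}\int_{\partial\Omega}\frac{(\Delta H)_+}{|\nabla H|}\,ds .$$

**Corollary 2 (exact criterion).** *Let $H(\eta)$ be a concave beach profile that is linear near $0$. Then $\omega_*=\frac13$. Let the coast be a smooth embedded line that is straight outside a bounded set. If $\Omega$ is convex, there is no spectrum above $\omega_*$. Otherwise there are infinitely many trapped waves above $\omega_*$, and their frequencies satisfy*
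$$\omega_j=\frac13+\frac{\Theta}{9\pi j}+o(1/j),\qquad \Theta=\int\gamma_+\,ds .$$

Next, call a profile *regular* if it is a wall, or a beach with $\omega_*>\frac13$. A beach is regular, for example, if the depth more than doubles across a sufficiently narrow continental slope.

We call the coast a *cape* if the land is convex and unbounded, contains no line, and the shelf edge $\{\eta=\delta\}$ is straight outside a bounded set. Corners are allowed. Let $\xi$ be arclength on the shelf edge and $\kappa(\xi)\in[0,1/\delta]$ its curvature. Then $\kappa\not\equiv0$.

A stratified ocean occupies $D=\{(x,y)\in\Omega,\ -H<z<0\}$. Its buoyancy frequency $N(z)$ satisfies $0<\inf N\le\sup N<\infty$. The hydrostatic equations [Hu, Ca] for the horizontal velocity $u$, vertical velocity $u_3$ and pressure $P$ are

$$-i\omega u+u^\perp=-\nabla P,\qquad u_3=i\omega N^{-2}P_z,\qquad \int_D(u\cdot\nabla\bar q+u_3\bar q_z)=0 \tag{1.3}$$

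for all $q\in C_c^\infty(\mathbb R^3)$. Here $\nabla$ is horizontal and $(v_1,v_2)^\perp=(-v_2,v_1)$. The last equation expresses incompressibility and impermeability of the lid and bottom. A trapped wave is a solution with $0<\int_D(|u|^2+N^{-2}|P_z|^2)<\infty$. We measure the stratification by $S=\sup N\cdot\sup H'$.

**Theorem 3 (general profiles and stratification).** *For every regular profile there are $\kappa_0,c,S_0>0$ with the following property. Take any cape with $\kappa\le\kappa_0$, and let $n\ge1$ be the number of negative eigenvalues of $-d^2/d\xi^2-c\kappa$ on $\mathbb R$.*

*(a) The spectrum of $T$ above $\omega_*$ is discrete and contains at least $n$ eigenvalues.*

*(b) If the profile is a beach and $S\le S_0$, then (1.3) has at least $n$ independent trapped waves with frequencies in $(\omega_N,1)$. Here $\omega_N=\omega_*+O(S)$ is the cutoff of the stratified straight coast, defined in §4.2.*

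The constant $S_0$ does not depend on the cape, however weakly the cape binds.

**Theorem 4 (arbitrary curvature).**

*(a) Let $H$ be a regular profile. Suppose that $H'>0$ and $H/H'$ is convex on an interval $(\delta_0,\delta)$, and that $H'=0$ elsewhere. If $\Omega\neq\mathbb R^2$ is convex, then $T$ has no spectrum above $\omega_*$.*

*(b) Let $H=H_0\exp(\beta\min(\eta/\delta,1))$ with $0<\beta\le14$. Then every cape traps a wave above $\omega_*$.*

The profile in (b) is the standard exponential shelf [BA], with any depth ratio up to $10^6$. It also satisfies the hypothesis of (a).

All these results assume a rigid lid, and none concerns eigenvalues below the cutoff. A free surface introduces a Kelvin wave at every frequency and closes the spectral gap [KJ2]. A vertical wall in a stratified fluid has a similar effect, which is why Theorem 3(b) concerns beaches.

The reduction to a Toeplitz operator in §2 is modelled on the theory of perturbed Landau levels; see [PR]. The trial functions in §4 refine those of [DE, JLP].

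## 2. Proof of Theorem 1 and Corollary 2

### 2.1 A factorisation

For a compactly supported Lipschitz function $\Phi$, write $\Phi=H^2F$ and set
$$L_0=\int H^3|\nabla F|^2,\qquad R=4\int H^3|\bar\partial F|^2,\qquad W=-2\int\nabla H\cdot\nabla(H^2|F|^2).$$
Thus $W=2\langle\Delta H,H^2|F|^2\rangle$. Expanding the gradient gives $L=L_0-W$. Two integrations by parts give
$$M=\int H^2\operatorname{Im}\big(\bar F(H_yF_x-H_xF_y)\big)=-\tfrac23\operatorname{Im}\int H^3\overline{F_y}F_x .$$
Since $4|\bar\partial F|^2=|\nabla F|^2+2\operatorname{Im}(\overline{F_y}F_x)$, we have $3M=L_0-R$. Therefore

$$q_\varepsilon:=(1+3\varepsilon)L-3M=3\varepsilon L_0+R-(1+3\varepsilon)W. \tag{2.1}$$

If $\Delta H\le0$, then $q_0\ge0$ and there is no spectrum above $\frac13$.

In general, the dimension $n(\varepsilon)$ of the spectral subspace of $T$ for $(\frac13+\varepsilon,\infty)$ is the maximal dimension of a subspace on which $q_\varepsilon$ is negative definite. The term $R$ forces such functions to be nearly holomorphic.

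### 2.2 Holomorphic functions

Let $U$ be a smooth Jordan domain. Let $d\in C^\infty(\overline U)$ be positive in $U$, with $d=0$ and $\nabla d\ne0$ on $\partial U$. Let $\mathcal X$ be the space of $F\in H^1_{\rm loc}(U)$ with
$$\|F\|^2=\int_U\big(d^3|\nabla F|^2+d^2|F|^2\big)<\infty,$$
and let $\mathcal A$ be its holomorphic subspace. Write $F=F_0+F_1$ with $F_0\in\mathcal A$ and $F_1\perp\mathcal A$.

**Lemma 5.**

*(i) We have $\int d|F|^2\le C\|F\|^2$, and the form $\int d^2|F|^2$ is compact on $\mathcal X$.*

*(ii) We have $\|F_1\|^2\le C\int d^3|\bar\partial F|^2$.*

*(iii) For real $v\in C(\overline U)$, let $n_v(t)$ be the number of eigenvalues above $t$ of the form $\int vd^2|F|^2$ on $\mathcal A$. Then*
$$\lim_{t\downarrow0}t\,n_v(t)=\frac1{6\pi}\int_{\partial U}\frac{v_+}{|\nabla d|}\,ds .$$

Asymptotics of type (iii) are known for Bergman spaces [Pu]. We include a proof of the version needed here.

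*Proof.* (i) Apply Hardy's inequality
$$\int_0^1t|f|^2\le C\int_0^1t^3|f'|^2+C\int_{1/2}^1|f|^2$$
along normals to the boundary. This gives the first claim, and hence $\int_{d<t}d^2|F|^2\le Ct\|F\|^2$. Rellich's theorem in the interior gives compactness.

(ii) A Riemann map $\Psi:\mathbb D\to U$ is a diffeomorphism of the closures, so we may work on the disc. Hörmander's theorem [Hö] says that if $\partial\bar\partial\varphi>0$, then $\bar\partial f=g$ has a solution with
$$\int|f|^2e^{-\varphi}\le\int|g|^2e^{-\varphi}/\partial\bar\partial\varphi .$$
Take $\varphi=-\log(1-|z|^2)$ and $g=\bar\partial F$. Then $\int d|f|^2\le C\int d^3|\bar\partial F|^2$. The interior estimate for $\bar\partial$, summed over Whitney discs, gives
$$\int d^3|\nabla f|^2\le C\int\big(d^3|\bar\partial f|^2+d|f|^2\big).$$
Since $F-f\in\mathcal A$, we have $\|F_1\|\le\|f\|$, and (ii) follows.

(iii) Write $d\circ\Psi=a\varrho$ with $\varrho=(1-|z|^2)/2$. Choose a zero-free holomorphic function $O$, smooth on $\overline{\mathbb D}$, with $|O|^2=a^3$ on the circle. Put $G=O\cdot(F\circ\Psi)$. Then
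$$\int_U vd^2|F|^2=\int_{\mathbb D}\sigma\varrho^2|G|^2,\qquad \sigma=(v\circ\Psi)\,a^2|\Psi'|^2|O|^{-2}.$$
On the circle, $\sigma\,d\theta=v\,ds/|\nabla d|$.

By (i) and Montel's theorem, $\|F\|^2$ differs on $\mathcal A$ from $\int(\varrho^3|\nabla G|^2+\varrho^2|G|^2)$ by a compact form. The two norms therefore have ratio arbitrarily close to $1$ on subspaces of finite codimension, and we may use the second.

In that norm the monomials are orthogonal, and
$$\int\varrho^3|\nabla z^n|^2\sim\frac{3\pi}{2n^2},\qquad \int\varrho^2|z^n|^2\sim\frac{\pi}{2n^3}.$$
Suppose that $\sigma$ is a polynomial in $z,\bar z$. In the normalised monomial basis, the form has a banded matrix with entries $(\hat\sigma(m-n)+o(1))/(3n)$. Here $\hat\sigma$ denotes the Fourier coefficients on the circle.

Split the indices into blocks $j^2\le n<(j+1)^2$. The coupling between consecutive blocks has bounded rank and norm $O(j^{-2})$. So, up to an operator with singular values $o(1/n)$, the matrix is the direct sum of the Toeplitz matrices $(3j^2)^{-1}T_{2j+1}(\sigma)$. By Ky Fan's inequalities, that error does not affect the limit.

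Szegő's theorem says that the eigenvalue distribution of $T_m(\sigma)$ converges to the distribution of $\sigma$ on the circle. Hence
$$t\,n_v(t)\to\int_0^\infty\frac{|\{\theta:\sigma(e^{i\theta})>3x\}|}{2\pi}\,dx=\frac1{6\pi}\int\sigma_+\,d\theta .$$
For continuous $\sigma$, approximate uniformly from above and below by polynomials. ∎

### 2.3 Counting eigenvalues

Let $\mathcal I=\int_{\partial\Omega}(\Delta H)_+|\nabla H|^{-1}ds$. Choose a smooth Jordan domain $U$ with $\Omega\cap3\mathcal B\subset U\subset\Omega$. If $\Omega$ is bounded, take $U=\Omega$. Otherwise take the image of a large rounded half-disc under a Riemann map from the half-plane.

A partition of unity gives a function $d$ as in §2.2 with $d\le H$ on $U$ and $d=H$ near $\partial\Omega\cap2\mathcal B$.

*Upper bound.* The hypothesis on $\Delta H$ gives a continuous $v\ge0$ on $\overline U$ with
$$W\le2\int_Uvd^2|F|^2,\qquad \int_{\partial U}\frac{v}{|\nabla d|}\,ds=\mathcal I .$$
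Indeed, take $v$ supported in $2\mathcal B$, equal to $(\Delta H)_+$ near the coast, and sufficiently large on the rest of $U\cap\mathcal B$.

Fix a small $\tau>0$. By Lemma 5(i), on a subspace of finite codimension independent of $\varepsilon$,
$$\int d^2|F|^2\le\tau\|F\|^2,\qquad \int vd^2|F_1|^2\le\tau^2\|F_1\|^2 .$$
On this subspace $L_0\ge(1-\tau)\|F_0\|^2$. By Lemma 5(ii), also
$$W\le2(1+\tau)\int vd^2|F_0|^2+C\tau R .$$
For small $\tau$ and $\varepsilon<1$, the last term is absorbed by $R$ in (2.1). Thus
$$q_\varepsilon\ge3\varepsilon(1-\tau)\|F_0\|^2-2(1+3\varepsilon)(1+\tau)\int vd^2|F_0|^2 ,$$
and so
$$n(\varepsilon)\le C_\tau+n_v\Big(\frac{3\varepsilon(1-\tau)}{2(1+3\varepsilon)(1+\tau)}\Big).$$
This is finite, which proves discreteness. Lemma 5(iii), followed by $\tau\to0$, gives $\limsup\varepsilon n(\varepsilon)\le\mathcal I/(9\pi)$.

*Lower bound.* Choose a smooth $0\le\chi\le1$ that equals $1$ on $\partial\Omega\cap\mathcal B$ and is supported in the part of $2\mathcal B$ where $H=d$. For $F_0\in\mathcal A$, put $F=\chi F_0$.

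Then $H^2F\in\mathcal H$ and (2.1) holds. To see this, cut off at distance $t$ from the coast. The error is controlled by $\int_{d<Ct}(d^3|\nabla F_0|^2+d|F_0|^2)$, which tends to $0$.

Now
$$R=\int d^3|\nabla\chi|^2|F_0|^2,\qquad L_0\le(1+\tau)\|F_0\|^2+C_\tau R .$$
Put $v=\chi^2\Delta H-d|\nabla\chi|^2$. For small $\varepsilon$,
$$q_\varepsilon\le3\varepsilon(1+\tau)\|F_0\|^2-2(1+3\varepsilon)\int vd^2|F_0|^2 .$$
Lemma 5(iii) gives $\liminf\varepsilon n(\varepsilon)\ge\mathcal I/(9\pi)$. Theorem 1 is proved. ∎

*Proof of Corollary 2.* If $\Omega$ is convex, then $\eta$ and $H(\eta)$ are concave, so $\Delta H\le0$. The case of a half-plane gives $\omega_*=\frac13$.

In general, $\Delta\eta\le1/\eta$ as distributions, and $\Delta\eta=\gamma/(1+\gamma\eta)$ near the coast. Outside a large disc, on $\{\eta<2\delta\}$, the function $\eta$ is locally a minimum of affine functions. Since the profile is concave and nondecreasing, it follows that $\Delta H\le C\mathbf 1_{\mathcal B}$.

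On the coast, $\Delta H/|\nabla H|=\gamma$. If $\Omega$ is not convex, then $\gamma>0$ somewhere. Theorem 1 then gives $\varepsilon n(\varepsilon)\to\Theta/(9\pi)>0$, which is equivalent to the stated formula. ∎

## 3. The wave at the cutoff

From now on the profile is regular. Put $\omega_0=0$ for a wall and $\omega_0=\frac13$ for a beach, so that $\omega_*>\omega_0$.

On a cape, $(\xi,\eta)\in\mathbb R\times(0,\infty)$ are global, locally bi-Lipschitz coordinates, which we orient positively. The metric is $J^2d\xi^2+d\eta^2$ with $J=1+\kappa(\xi)(\eta-\delta)$. The straight coast has $\kappa=0$. With integrals taken in $d\xi\,d\eta$,
$$L=\iint h\big(J|\Phi_\eta|^2+J^{-1}|\Phi_\xi|^2\big),\qquad M=2\operatorname{Im}\iint h\overline{\Phi_\eta}\Phi_\xi=\operatorname{Im}\iint hV\bar\Phi\Phi_\xi .$$

Since $h$ is nonincreasing, Hardy's inequality on intervals $(0,t)$ gives

$$\int_0^t h|\phi|^2\eta^{-2}\le4\int_0^th|\phi'|^2\qquad(\phi(0)=0). \tag{3.1}$$

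For every $\varepsilon>0$ we also have

$$M[\Phi]\le(\omega_0+\varepsilon)\int_{\eta<\delta}h|\nabla\Phi|^2+C_\varepsilon\int_{\eta<\delta}h|\Phi|^2 . \tag{3.2}$$

For a wall this holds on every cape, by Cauchy–Schwarz and the boundedness of $V$.

For a beach we assume $\kappa\le1/(2\delta)$ and use a quadratic partition of unity in $\eta$, under which $M$ is additive. The piece away from the coast is treated as for a wall. On the piece near the coast, use coastal arclength as a coordinate. The metric and depth then agree with those of a straight plane beach up to factors $1+o(1)$. For that beach, (2.1) gives $M\le L/3$. This proves (3.2).

The next lemma replaces the concavity hypothesis of [JLP].

**Lemma 6.** *The supremum (1.2) is attained, and $\omega_*<1$. In every maximiser $(k,\phi)$, the function $\phi$ is positive up to a constant factor. For positive $\phi$, the function*
$$E(\eta)=\int_0^\eta h(\phi'^2-k^2\phi^2)$$
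*is nonnegative and vanishes for $\eta\ge\delta$. Moreover,*

$$\int_0^\infty\eta\,h(k^2\phi^2-\phi'^2)=\int_0^\delta E>0. \tag{3.3}$$

*Proof.* Let $\lambda_0(k)$ be the inner supremum in (1.2). It is continuous. It tends to $0$ as $k\to0$, by (3.1). It has upper limit at most $\omega_0$ as $k\to\infty$, by (3.2). So it attains its maximum.

At a maximising $k$, the form $\omega_*\int h(|\phi'|^2+k^2|\phi|^2)-k\int hV|\phi|^2$ is nonnegative. By (3.1), (3.2) and Rellich's theorem, it is coercive modulo a compact form. Normalised maximising sequences therefore have convergent subsequences.

If $\phi$ is a maximiser, so is $|\phi|$. Uniqueness for the Euler–Lagrange equation shows that $|\phi|$ has no zeros in $\eta>0$, and then $\phi$ has constant phase. The denominator in (1.2) exceeds the numerator by $\int h|\phi'-k\phi|^2>0$, so $\omega_*<1$.

Rescale lengths so that $k=1$. Put $\Lambda=1/\omega_*>1$ and $u_\pm=\phi'\pm\phi$. The equation $(h\phi')'=h(1-\Lambda V)\phi$ gives

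$$(e^{\mp\eta}hu_\pm)'=-(\Lambda\pm1)e^{\mp\eta}hV\phi\le0. \tag{3.4}$$

For $\eta\ge\delta$, $\phi$ is a multiple of $e^{-\eta}$, so $u_+=0$ there. By (3.4), $u_+\ge0$ everywhere, and $u_-$ can change sign only from positive to negative. The same is therefore true of $E'=hu_+u_-$.

We have $E(0)=0$, and maximality in $k$ gives $E(\infty)=0$. Hence $E\ge0$, and $E=0$ on $[\delta,\infty)$. If $E\equiv0$, then $|\phi'|=\phi$, which is impossible since $\phi(0)=0$. Integration by parts gives (3.3). ∎

## 4. Proof of Theorem 3

Fix an interval $I=[\omega_-,\omega_+]$ with $\omega_0<\omega_-<\omega_*<\omega_+<1$. For $\omega\in I$ put $\nu^2=1-\omega^2$. We treat both parts together. In part (a), set $P=0$ and $S=0$ throughout.

### 4.1 A variational form of the stratified equations

We describe the depth-averaged flow by a streamfunction and the remaining flow by a pressure. Let $\Pi$ denote the depth average. Let $\mathcal Cv=-iv^\perp$, so that $\mathcal C$ is Hermitian and $\mathcal C^2=1$.

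The unknown is $X=(\Phi,P)$, with $\Phi\in\mathcal H$, $P\in H^1(D)$ and $\Pi P=0$. Put $\mathbf U=h\nabla^\perp\Phi$ and $Y=\nabla P-\Pi\nabla P$, and define
$$Q_\omega[X]=\int_D\Big((\omega-\mathcal C)\mathbf U\cdot\bar{\mathbf U}+2\operatorname{Re}(i\nabla P\cdot\bar{\mathbf U})+\nu^{-2}(\omega+\mathcal C)Y\cdot\bar Y+\omega N^{-2}|P_z|^2\Big).$$
For $P=0$ this equals $\omega L-M$.

A nonzero element of the kernel of $Q_\omega$ gives a trapped solution of (1.3), as follows. Set
$$u=\mathbf U+i\nu^{-2}(\omega+\mathcal C)Y,\qquad u_3=i\omega N^{-2}P_z .$$
Varying $P$ gives the last equation of (1.3) for test functions with $\Pi q=0$. For $q$ independent of $z$, that equation holds because $H\Pi u=\nabla^\perp\Phi$.

Varying $\Phi$ shows that $(\omega-\mathcal C)\mathbf U+i\Pi\nabla P$ is curl-free. Since $\Omega$ is simply connected, this field equals $-i\nabla P_0$ for some $P_0(x,y)$. Hence $(\omega-\mathcal C)u=-i\nabla(P+P_0)$. This is the momentum equation with pressure $P+P_0$.

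In normal coordinates, put $p=P|_{z=-H}$. Then $\Pi P_\xi=0$ and $\Pi P_\eta=-Vp$. Define the densities
$$a(X)=h|\Phi_\eta|^2+\int_{-H}^0\big(\nu^{-2}|P_\eta-\Pi P_\eta|^2+N^{-2}|P_z|^2\big)dz,$$
$$b(X)=h|\Phi|^2+\nu^{-2}\int_{-H}^0|P|^2dz .$$
Since $\Pi P=0$, with norms taken in $L^2(-H,0)$,

$$\|P\|\le H\|P_z\|,\qquad |p|^2\le H\|P_z\|^2,\qquad |p|^2\le2\|P\|\|P_z\|. \tag{4.1}$$

On a beach, $H\le\eta\sup H'$. So for $S\le1$, (3.1) extends to

$$\int_0^t b(X)\eta^{-2}d\eta\le C\int_0^ta(X)\,d\eta. \tag{4.2}$$

For real $\zeta(\eta)$, the product rule gives $a(\zeta X)^{1/2}\le|\zeta|a(X)^{1/2}+|\zeta'|b(X)^{1/2}$. With (4.2), this shows that functions vanishing near the shoreline are dense.

Integrating the terms containing $\mathcal C$ by parts, we obtain $Q_\omega=\omega L_\omega-M_\omega$, where
$$L_\omega=\iint\big(Ja(X)+J^{-1}b(X_\xi)\big),$$
$$M_\omega=\operatorname{Im}\iint H'\big(h^2\bar\Phi\Phi_\xi+2h\bar p\,\Phi_\xi+\nu^{-2}\bar p\,p_\xi\big).$$
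The form $M_\omega$ does not depend on $\kappa$. After Fourier transformation in $\xi$, it equals $\int k\,m[\hat X(k)]\,dk$. Here, for a cross-section $X=(\phi,P)$,
$$m[X]=\int H'\big(h^2|\phi|^2+2h\operatorname{Re}(\bar p\phi)+\nu^{-2}|p|^2\big)d\eta\ge0 .$$

Put $A[X]=\int a(X)\,d\eta$ and $B[X]=\int b(X)\,d\eta$. By (4.1) and Cauchy–Schwarz,

$$|k|\,\Big|m[X]-\int hV|\phi|^2\Big|\le CS\int_0^\delta\big(a(X)+k^2b(X)\big)d\eta. \tag{4.3}$$

The constants in (4.2) and (4.3) depend only on the profile and $I$.

### 4.2 The stratified cutoff

Let
$$\lambda(\omega)=\sup_{k,X}\frac{k\,m[X]}{A[X]+k^2B[X]}.$$
This is continuous on $I$, and $|\lambda(\omega)-\omega_*|\le CS$ by (4.3). For small $S$, let $\omega_N$ be the largest root of $\lambda(\omega)=\omega$ in $I$. Then $\lambda(\omega)<\omega$ on $(\omega_N,\omega_+]$. In part (a), $\omega_N=\omega_*$.

By (4.3), the supremum at fixed $k$ is within $CS$ of $\lambda_0(k)$. The compactness argument of Lemma 6 therefore applies for small $S$. It gives a maximiser $(k,X_0)$ at $\omega=\omega_N$, with $k$ in a fixed compact subset of $(0,\infty)$. Thus $\omega_N$ is the highest frequency in $I$ at which a wave $e^{ik\xi}X_0$ propagates along the straight coast.

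Normalise $B[X_0]=1$. Maximality in $k$ gives

$$A[X_0]=k^2,\qquad m[X_0]=2k\omega_N. \tag{4.4}$$

Test the Euler–Lagrange equation with $\zeta^2X_0$, where $\zeta=\min(e^{k(\eta-\delta)_+/2},t)$ and $t>1$. This gives
$$A[\zeta X_0]+k^2B[\zeta X_0]=2k^2+\int\zeta'^2b(X_0)\le2k^2+\tfrac14k^2B[\zeta X_0].$$
Letting $t\to\infty$, we obtain the uniform bound

$$\int e^{k\eta}\big(a(X_0)+b(X_0)\big)d\eta\le C. \tag{4.5}$$

We claim that there are $e_0,S_0>0$ such that, whenever $S\le S_0$,

$$\mathcal E:=\int\eta\big(k^2b(X_0)-a(X_0)\big)d\eta\ge e_0. \tag{4.6}$$

Otherwise there is a sequence of maximisers with $S\to0$ and $\limsup\mathcal E\le0$. By (4.3) and (1.2), the contribution of $P$ to $A+k^2B$ tends to $0$, and the pairs $(k,\phi)$ form a maximising sequence for (1.2). A subsequence converges strongly to a maximiser. By (4.5), $\mathcal E$ then converges to the positive number (3.3), a contradiction.

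### 4.3 Localisation

**Lemma 7.** *For small $\kappa_0$ and $S_0$, the form $Q_{\omega_+}$ is coercive. For each $\omega\in(\omega_N,\omega_+]$, the form $Q_\omega$ is coercive modulo a compact form. For a wall profile, the second assertion holds on every cape.*

*Proof.* Choose a logarithmic cutoff $\zeta(\eta)$ with $\zeta=1$ on $[0,\delta]$, $\zeta=0$ for $\eta\ge t_\varepsilon$, and $|\zeta'|\le\varepsilon/\eta$. Since $M_\omega[X]=M_\omega[\zeta X]$, the definition of $\lambda$ and (4.2) give

$$M_\omega[X]\le(\lambda(\omega)+C\varepsilon)\iint_{\eta<t_\varepsilon}\big(a(X)+b(X_\xi)\big). \tag{4.7}$$

On $\{\eta<t_\varepsilon\}$ we have $J\to1$ uniformly as $\kappa_0\to0$. Since $\lambda(\omega_+)\le\omega_*+CS_0<\omega_+$, the first assertion follows.

Next take a partition $\chi_-^2+\chi_0^2+\chi_+^2=1$ in $\xi$, with $\chi_0$ compactly supported and $\kappa=0$ on the supports of $\chi_\pm$. Then $M_\omega[X]=\sum M_\omega[\chi_iX]$.

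Apply (4.7) to $\chi_\pm X$. Apply (3.2) and (4.3) to $\chi_0X$. For small $S_0$ we have $\omega_0+CS<\lambda(\omega)$, so
$$M_\omega[X]\le(\lambda(\omega)+C\varepsilon)L_\omega[X]+C'\iint_{K}Jb(X)$$
for some bounded set $K$ and constant $C'$.

The last form is compact. For a beach this follows from (4.2) near the shoreline and Rellich's theorem elsewhere. For a wall it follows from the local Poincaré inequality and Rellich's theorem, since $\Phi$ vanishes on the land. Taking $\varepsilon$ small proves the second assertion. ∎

### 4.4 Trial functions

Put
$$A_\kappa(\xi)=\int Ja(X_0)\,d\eta,\qquad B_\kappa(\xi)=\int J^{-1}b(X_0)\,d\eta .$$
For $\rho\in C_c^\infty(\mathbb R)$, take $X=\rho(\xi)e^{i\vartheta(\xi)}X_0$ with $\vartheta'=k/B_\kappa$. Using (4.4) and completing the square,

$$Q_{\omega_N}[X]=\omega_N\int\Big(B_\kappa|\rho'|^2-\Big(\frac{k^2}{B_\kappa}-A_\kappa\Big)|\rho|^2\Big)d\xi. \tag{4.8}$$

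For $\kappa\le1/(2\delta)$ we have $J\ge\frac12$. Hence $B_\kappa\le2$ and
$$J^{-1}\le1-\kappa(\eta-\delta)+2\kappa^2(\eta-\delta)^2 .$$
Combine this with $1/B_\kappa\ge2-B_\kappa$ and (4.4)–(4.6). For small $\kappa_0$,
$$\frac{k^2}{B_\kappa}-A_\kappa\ge\mathcal E\kappa-C\kappa^2\ge\tfrac12e_0\kappa .$$
Take $c=e_0/4$. Then $Q_{\omega_N}[X]\le2\omega_N\int(|\rho'|^2-c\kappa|\rho|^2)$, so $Q_{\omega_N}$ is negative definite on a subspace of dimension $n$. Here $n\ge1$ because $\int\kappa>0$. Together with Lemma 7, this proves part (a).

For part (b), let $\mu_j(\omega)$ be the min–max values of $Q_\omega$ relative to the fixed norm $L_{\omega_+}$. They are continuous in $\omega$, and $\mu_j(\omega_N)<0<\mu_j(\omega_+)$ for $j\le n$. So each of these $n$ functions has a zero in $(\omega_N,\omega_+)$.

At such a frequency, the essential spectrum of $Q_\omega$ is strictly positive by Lemma 7. The dimension of its kernel is therefore at least the number of $\mu_j$ that vanish there. Section 4.1 turns these kernel elements into $n$ independent trapped waves. ∎

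## 5. Convex seas: proof of Theorem 4(a)

Use the notation of Lemma 6, with $k=1$. Put
$$w=h\phi^2,\qquad G=E-h\phi\phi',\qquad r=\phi'/\phi,\qquad g=G/w .$$
Then $G'=(\Lambda V-2)w$.

Both $w$ and $G$ tend to $0$ at infinity and at $0$. At $0$, this holds because their derivatives are integrable, and $w/\eta$ and $h\phi\phi'/\eta$ are integrable by (3.1).

**Lemma 8.** *Under the hypothesis of Theorem 4(a), $|g|\le1$.*

*Proof.* Put $F_\pm=w\mp G$. Then
$$F_\pm'=h\phi\big(2u_\pm-(1\pm\Lambda)V\phi\big).$$
Since $F_\pm$ vanish at both ends, it suffices to show that each derivative is first nonnegative and then nonpositive.

On $(\delta_0,\delta)$, put $\ell=1/V$ and $Z_\pm=2\ell u_\pm-(1\pm\Lambda)\phi$. Then $Z_\pm$ has the sign of $F_\pm'$, and (3.4) gives

$$(e^{\mp\eta}Z_\pm)'=(2\ell'+1\mp\Lambda)\,e^{\mp\eta}u_\pm. \tag{5.1}$$

By hypothesis, $\ell'$ is nondecreasing.

*The function $F_+$.* Since $u_+\ge0$, (5.1) shows that $e^{-\eta}Z_+$ is first nonincreasing and then nondecreasing. So $\{Z_+<0\}$ is an interval.

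Near $\delta$, (3.4) gives $u_+\le C\int_\eta^\delta V$. Also $\liminf_{\eta\uparrow\delta}\ell\int_\eta^\delta V=0$, since otherwise $\log\int_\eta^\delta V$ would have a bounded derivative near $\delta$. Hence the interval $\{Z_+<0\}$ extends to $\delta$. Finally, $F_+'\ge0$ on $(0,\delta_0)$ and $F_+'=0$ beyond $\delta$.

*The function $F_-$.* The nonincreasing function $e^\eta hu_-$ is positive near $0$, constant on $(0,\delta_0)$, and negative at $\delta$. So it has a zero $\eta_1\in(\delta_0,\delta)$, and $F_-'\ge0$ on $(0,\eta_1)$.

We have $Z_-(\eta_1)>0$. By (5.1), $e^\eta Z_-$ is first nondecreasing and then nonincreasing on $(\eta_1,\delta)$. So $Z_-$ changes sign at most once there. Finally, $F_-'<0$ beyond $\delta$. ∎

Now let $\Omega$ be convex and $\Phi\in C_c^\infty(\Omega)$. Put
$$\Phi_1=\nabla\eta\cdot\nabla\Phi,\qquad \Phi_2=-i(\eta_y\Phi_x-\eta_x\Phi_y).$$
Since $|\nabla\eta|=1$ almost everywhere,
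$$L=\int h(|\Phi_1|^2+|\Phi_2|^2),\qquad M=\int hV\operatorname{Re}(\bar\Phi\Phi_2).$$
For any locally Lipschitz $f(\eta)$, integration by parts in the Jacobian gives
$$2\int f\operatorname{Re}(\bar\Phi_1\Phi_2)=-\int f'\operatorname{Re}(\bar\Phi\Phi_2).$$
We apply this with $f=hg$. Put $\psi=h(r+g)=E/\phi^2$, and note that
$$(hg)'=h(\Lambda V-2-2rg),\qquad \psi'=-h(1+r^2+2rg).$$
With $v_1=\Phi_1-r\Phi$ and $v_2=\Phi_2-\Phi$, expanding the squares yields
$$L-\Lambda M=\int h\big(|v_1|^2+|v_2|^2+2g\operatorname{Re}(\bar v_1v_2)\big)+\int\nabla\eta\cdot\nabla(\psi|\Phi|^2).$$
The first integral is nonnegative by Lemma 8. The second is nonnegative because $\eta$ is concave and $\psi\ge0$ by Lemma 6. Thus $M\le\omega_*L$. ∎

## 6. Sharp capes: proof of Theorem 4(b)

Keep $k=1$ and write $\omega=\omega_*$. Let $\langle\cdot\rangle$ denote the average with weight $w=h\phi^2$, and put
$$\eta_*=\frac{\int\eta h\phi'^2}{\int h\phi'^2}.$$
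We will prove

$$\eta_*\langle1/\eta\rangle<1. \tag{6.1}$$

This implies the theorem. Indeed, $J(\eta)/J(\eta_*)=1-t+t\eta/\eta_*$ with $t=\kappa\eta_*/J(\eta_*)\in[0,1]$. By convexity of $1/x$,
$$A_\kappa B_\kappa=\langle J(\eta_*)/J(\eta)\rangle\le1-t+t\,\eta_*\langle1/\eta\rangle .$$
So $1/B_\kappa-A_\kappa$ is nonnegative, and it is positive wherever $\kappa>0$. The trial functions of §4.4 remain Lipschitz at corners, because $\phi=O(\eta)$. A widely spread $\rho$ makes (4.8) negative, and Lemma 7 gives an eigenvalue.

### 6.1 Exact moments

After rescaling, $V=\beta/\delta$ on $(0,\delta)$. Put
$$s=1+V/2,\qquad q^2=\Lambda V-1-V^2/4,\qquad \varrho^2=q^2+s^2=(\Lambda+1)V .$$
On $(0,\delta)$, the positive function $f=\sqrt h\,\phi$ satisfies $f''=-q^2f$, with $f(0)=0$ and $f'(\delta-)=-sf(\delta)$. Hence $x=q\delta\in(\pi/2,\pi)$ and $-x\cot x=s\delta$. Up to normalisation,
$$w=\sin^2q\eta,\qquad \sqrt h\,u_+=\varrho\sin q(\delta-\eta)\qquad(0<\eta<\delta).$$

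Direct integration gives
$$I_0:=\int_0^\delta w=\frac\delta2+\frac s{2\varrho^2},\qquad I_1:=\int_0^\delta h\phi u_+=\frac{1+s\delta}2,\qquad \int_0^\delta\Big(\eta-\frac\delta2\Big)w=\frac{I_1}{2\varrho^2}.$$
Since $E'=hu_+^2-2h\phi u_+$, the condition $E(\delta)=0$ reads $\varrho^2I_0=2I_1$. It follows that

$$x^2=\Big(\delta-\frac\beta2\Big)\Big(\delta+\frac\beta2+1\Big),\qquad \omega=\frac{\beta}{2\delta+1-\beta/(2\delta)}. \tag{6.2}$$

It also follows that $w$ restricted to $(0,\delta)$ has centroid $\delta/2+1/4$. By reflection, $hu_+^2$ has centroid $\delta/2-1/4$. The weight $h\phi u_+$ is symmetric about $\delta/2$. Therefore
$$\int\eta h(\phi^2-\phi'^2)=I_1/2 .$$

By (4.4), $VI_0=2\int h\phi\phi'=2\omega\int_0^\infty w$. Hence $I_1=(1+\omega)\int_0^\infty w$. The part of $w$ beyond $\delta$ has centroid $\delta+1/2$ and relative mass $1-2\omega/V=(1-\omega)/(2\delta+1)$. Thus $\langle\eta\rangle=\delta/2+1/2-\omega/4$, and

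$$\eta_*=\langle\eta\rangle-\frac{1+\omega}2=\frac\delta2-\frac{3\omega}4. \tag{6.3}$$

### 6.2 Estimates

We have $\int f'^2\le\int h\phi'^2=\int f^2$, since $\sqrt h\,\phi'=f'+Vf/2$ and $\int Vff'\ge0$. Expanding $\int(f'-(\eta^{-1}-1)f)^2\ge0$ then gives $\langle1/\eta\rangle\le1$.

The ratio $w/\sin^2(\pi\eta/\delta)$ increases on $(0,\delta)$. This gives a second bound,
$$\langle1/\eta\rangle\le\frac2\delta\int_0^\pi\frac{\sin^2t}{t}\,dt=\frac{2.4376\ldots}{\delta}<\frac{2.44}\delta .$$

The partial fraction expansion of the cotangent gives $-x\cot x>2x^2/(\pi^2-x^2)-1$. With (6.2), this yields $(\delta-\beta/2)(\delta+\beta/2+3)<\pi^2$. Equivalently,
$$\delta<d(\beta):=\sqrt{\pi^2+(\beta+3)^2/4}-\tfrac32 .$$

*Case $0<\beta\le1.6$.* Here $(2-\beta/4)(5+3\beta/4)\ge9.92>\pi^2$, so $\delta<2+\beta/4$. Then (6.2) gives $\omega>\beta/6$, and (6.3) gives $\eta_*<1$. The first bound on $\langle1/\eta\rangle$ proves (6.1).

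*Case $1.6\le\beta\le14$.* The function $2d(\beta)^2+d(\beta)$ is convex. It is below $8.8\beta$ at both endpoints, since $13.86<14.08$ and $121.94<123.2$. So it is below $8.8\beta$ throughout. By (6.2), $\delta<8.3\,\omega$. Then (6.3) gives $\eta_*<0.4097\,\delta<\delta/2.44$. The second bound proves (6.1). ∎
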